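# Two-by-two matrices suffice: exact homogeneous completeness for algebraic formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov proved that the sum of the entries of the noncommutative elementary symmetric polynomial in 3×3 matrices is VF-complete under homogeneous linear projections. For 2×2 matrices they proved hardness only with approximations, and only for a subclass V3F of VF. We prove that 2×2 matrices are complete for all of VF, without approximations. The size 2 is optimal: we determine exactly which matrix sizes and output functionals give complete families. We also remove the approximations from their theorem on the parity-alternating polynomial, and we prove their proposed separation $\mathsf{VNP}\not\subseteq\overline{\mathsf{V3F}}$.

## 1. Background and results

### 1.1 Definitions

We work over $\mathbb C$ and follow the source paper [DGIJL]. Write $[p]_d$ for the degree-$d$ component of a polynomial or polynomial matrix, and $\mathfrak m$ for the ideal generated by the variables. Formulas have affine linear forms at their leaves and, unless stated otherwise, binary gates. "Linear form" means homogeneous linear form, possibly zero.

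For forms of equal degree, $p\le q$ means that $p$ is obtained by substituting linear forms for the variables of $q$. We call this an *exact projection*. A *border projection* $p\trianglelefteq q$ is a limit of exact projections.

A graded family $P=(P_{r,d})$ is *hard* for a class $\mathscr C$ if, for every $(g_n)\in\mathscr C$, there is a polynomially bounded $r(n)$ with $[g_n]_d\le P_{r(n),d}$ for all $n,d$. We write this relation as $g\le_p P$. Its border and quasipolynomial variants are $\trianglelefteq_p$, $\le_{qp}$ and $\trianglelefteq_{qp}$. A hard family is *complete* if all families $\sum_{i\le d(n)}a_{n,i}P_{r(n),i}$, with $r,d$ polynomially bounded, lie in $\mathscr C$. The degree-zero members of all graded families below are defined to be $1$.

For a linear functional $L$ on $k\times k$ matrices, and matrices $X_i$ of independent variables, put
$$
e^{k,L}_{r,d}=L\Big(\sum_{i_1<\dots<i_d}X_{i_1}\cdots X_{i_d}\Big)
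=L\big([(I+X_1)\cdots(I+X_r)]_d\big).
$$
When $L$ is the sum of all entries, this family is called $\mathsf{nc}e_k$. The *parity-alternating polynomial* is
$$
C_{r,d}=\sum_{\substack{1\le i_1<\dots<i_d\le r\\ i_j\equiv j\ (\mathrm{mod}\ 2)}}x_{i_1}\cdots x_{i_d}.
$$

An *IHL formula* has linear forms at all its leaves. Its gates need not compute homogeneous polynomials. A *ternary formula* is an IHL formula with binary sums and with products of arity exactly three. The class V3F consists of the p-families for which the odd-degree components, and the first partial derivatives of the even-degree components, have ternary formulas of polynomial size.

### 1.2 Best previous results

In the affine setting, products of 3×3 matrices capture formulas [BC]. Products of 2×2 matrices cannot compute all polynomials [AW], but they capture formulas up to approximation [BIZ].

In the homogeneous setting, the two main theorems of [DGIJL] give the following.

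1. The family $\mathsf{nc}e_3$ is VF-complete under exact projections.
2. The family $C$ is V3F-hard under **border** projections, and VQP-hard under quasipolynomial **border** projections. Their results for $\mathsf{nc}e_2$ are likewise border results.

They leave open whether $\mathsf{V3F}=\mathsf{VF}$, and propose proving $\mathsf{VNP}\not\subseteq\overline{\mathsf{V3F}}$. I know of no later improvement of these statements, although I could not search the literature.

### 1.3 New results

Fix the following basis of the space $\mathfrak{sl}_2$ of traceless matrices, with indices read modulo 3:
$$
N_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
N_1=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
$$
Each of these matrices has square zero.

**Theorem 1 (exact simulation).** Let $f$ be a form of degree $d\ge1$ with a formula of size $s$, and let $B\in\mathfrak{sl}_2$. There are $r\le\operatorname{poly}(s)$ linear forms $\ell_i$ such that
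$$
(I+\ell_1N_1)(I+\ell_2N_2)\cdots(I+\ell_rN_r)\equiv I+fB\pmod{\mathfrak m^{d+1}}.
$$

This is consistent with [AW], because the product may have terms of degree above $d$.

**Theorem 2 (main theorem).** Fix $k\ge1$ and a linear functional $L$ on $k\times k$ matrices.

- **(a)** If $L$ is not a scalar multiple of the trace, then $e^{k,L}$ is VF-complete under exact projections.
- **(b)** If $L$ is a scalar multiple of the trace, then $e^{k,L}$ is not VF-hard, even under border projections.

In particular, **$\mathsf{nc}e_2$ is VF-complete under exact projections, and $\mathsf{nc}e_1$ is not.**

One variable per matrix is enough. Let $\chi(a)=0,1,-1$ for $a\equiv0,1,2\pmod 3$ respectively. With the convention $i_0=i_{d+1}=0$, define
$$
T_{r,d}=\sum_{1\le i_1<\dots<i_d\le r}\ \Big(\prod_{j=0}^{d}\chi(i_{j+1}-i_j)\Big)\,x_{i_1}\cdots x_{i_d}.
$$
This is a modulo-3 analogue of $C$. It has $r$ variables, compared with $9r$ for $\mathsf{nc}e_3$.

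**Theorem 3.** The family $T$ is VF-complete under exact projections. For both $P=T$ and $P=\mathsf{nc}e_2$,
$$
\begin{aligned}
\mathsf{VNP}=\mathsf{VF}&\iff \mathrm{per}\le_p P,&
\mathsf{VNP}\subseteq\overline{\mathsf{VF}}&\iff \mathrm{per}\trianglelefteq_p P,\\
\mathsf{VNP}\subseteq\mathsf{VQP}&\iff \mathrm{per}\le_{qp} P,\quad&
\mathsf{VNP}\subseteq\overline{\mathsf{VQP}}&\iff \mathrm{per}\trianglelefteq_{qp} P.
\end{aligned}
$$

We also strengthen the theorem about $C$ itself. An *odd-factor formula* is a binary IHL formula whose gates are labelled odd or even, subject to these rules:

- Leaves are odd.
- A sum has the same parity as both of its children.
- A product has at least one odd child, and its parity is the sum of its children's parities.

Every monomial computed at a gate then has degree of that gate's parity. Let $\mathsf{VOF}\subseteq\mathsf{VF}$ be the class of p-families $(g_n)$ whose components of positive degree have odd-factor formulas of depth $O(\log n)$.

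**Theorem 4.**

- **(a)** We have $\mathsf{V3F}\subseteq\mathsf{VOF}$, and $C$ is VOF-hard under **exact** projections.
- **(b)** The family $C$ is VQP-hard under **exact** quasipolynomial projections. Hence $\mathsf{VNP}\subseteq\mathsf{VQP}$ if and only if $\mathrm{per}\le_{qp}C$.
- **(c)** We have $\mathsf{VOF}\not\subseteq\overline{\mathsf{V3F}}$. In particular, $\mathsf{V3F}\ne\mathsf{VF}$ and $\mathsf{VNP}\not\subseteq\overline{\mathsf{V3F}}$.

**The main idea.** Commutators give an approximate 2×2 simulation with a parameter $\varepsilon$. Interpolation in $\varepsilon$ would remove the error, but interpolation requires addition, and we can only multiply matrices. We therefore first push the matrix into the upper unitriangular group, modulo $\mathfrak m^{d+1}$. In that group, multiplication is addition. The identity in Lemma 7 doubles the vanishing order of the lower-left entry while only tripling the length, so this step has polynomial cost.

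## 2. Preliminaries

We use three standard facts.

**(F1)** A formula of size $s$ computes a polynomial $p$ of degree at most $s$. Each component $[p]_d$ has a formula of size $O(s^2)$, by interpolating $p(tx)$ in $t$.

**(F2)** If $p(0)=0$ and $p$ has a formula of size $s$, then $p$ has an IHL formula of depth $O(\log 2s)$ [DGIJL].

To see this, first reduce the depth to $O(\log 2s)$ by Brent's theorem [Br]. Then compute $\hat g=g-g(0)$ in place of each gate $g$, using
$$
\widehat{g+h}=\hat g+\hat h,\qquad \widehat{gh}=g(0)\hat h+h(0)\hat g+\hat g\hat h.
$$
Scalars can be pushed to the leaves.

**(F3)** For fixed $k$, the entries of a product of $r$ matrices of size $k\times k$ with affine linear entries have formulas of size $\operatorname{poly}(r)$. This follows by multiplying along a balanced binary tree.

Put
$$
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
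H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
With $[X,Y]=XY-YX$, we have
$$
[E,F]=H,\qquad [H,E]=2E,\qquad [H,F]=-2F. \tag{1}
$$
Every element of $\mathfrak{sl}_2$ is conjugate to $E$ or to a multiple of $H$. By (1), it is therefore a bracket of two elements of $\mathfrak{sl}_2$.

A *letter* is a matrix $I+\ell N$, where $\ell$ is a linear form and $N$ is a constant 2×2 matrix with $N^2=0$. It is *elementary* if $N$ can be taken to be $E$ or $F$. A *word* is a sequence of letters, and its *value* is their product. A word is elementary if all its letters are. Every value has determinant $1$ and is congruent to $I$ modulo $\mathfrak m$.

Since $(I+\ell N)^{-1}=I-\ell N$, inversion preserves the length of a word. So does conjugation by a constant matrix. For $t\in\mathbb C^\times$, denote conjugation by $\operatorname{diag}(t,1)$ by
$$
\begin{pmatrix}a&b\\c&e\end{pmatrix}^{\langle t\rangle}
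=\begin{pmatrix}a&tb\\c/t&e\end{pmatrix}.
$$
Elementary words stay elementary under inversion and under $M\mapsto M^{\langle t\rangle}$. They also stay elementary under conjugation by $E+F$, which exchanges $E$ and $F$.

**Lemma 5.** Let $J$ be an ideal of a commutative ring, and let $i,j\ge1$. Suppose $P,Q\in\mathrm{SL}_2$ satisfy $P\equiv I+X\pmod{J^{i+1}}$ and $Q\equiv I+Y\pmod{J^{j+1}}$, where $X$ has entries in $J^i$ and $Y$ has entries in $J^j$. Then
$$
PQP^{-1}Q^{-1}\equiv I+[X,Y]\pmod{J^{i+j+1}}.
$$

*Proof.* We have $PQP^{-1}Q^{-1}-I=[P-I,Q-I]\,P^{-1}Q^{-1}$. The bracket has entries in $J^{i+j}$ and is congruent to $[X,Y]$ modulo $J^{i+j+1}$. Also $P^{-1}Q^{-1}\equiv I\pmod J$. ∎

## 3. The exact simulation

### 3.1 An approximation of controlled degree

Let $\varepsilon$ be a new indeterminate. The ideal $\mathfrak m$ is still generated by the $x$-variables only. An *$\varepsilon$-word of height at most $K$* is a sequence of matrices $I+\varepsilon^j\ell N$, with $0\le j\le K$ and $\ell,N$ as above. In its value, the component of $x$-degree $i$ has $\varepsilon$-degree at most $iK$, whatever the length of the word.

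The next lemma uses the commutator method of [BC] in approximate form, in the spirit of [BIZ] and [DGIJL].

**Lemma 6.** Let $g$ have a binary IHL formula of depth at most $D$. Let $K$ be a positive multiple of $2^D$, and let $B\in\mathfrak{sl}_2$. There is an $\varepsilon$-word of length at most $3\cdot4^D$ and height at most $K$ whose value is congruent to
$$
I+\varepsilon^KgB\pmod{\varepsilon^{K+1}}.
$$
For an odd-factor formula, the word can be chosen elementary if the root is odd and $B\in\mathbb CE\cup\mathbb CF$, or if the root is even and $B\in\mathbb CH$.

*Proof.* We use induction on the formula.

For a leaf $\ell$, write $B=\sum_a\beta_aN_a$ and take $\prod_{a=0}^2(I+\varepsilon^K\beta_a\ell N_a)$.

For a sum, concatenate the words of the two children, both with parameters $K,B$. This works because $2K\ge K+1$.

For a product $g_1g_2$, write $B=[B_1,B_2]$. Take the word for $g_i$ with parameters $K/2,B_i$, for $i=1,2$, and form the group commutator. Lemma 5 with $J=(\varepsilon)$ gives the required value. The length is at most $4\cdot3\cdot4^{D-1}$.

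In the odd-factor case, a leaf needs just one elementary letter. At a product of two odd gates, use $\beta H=[\beta E,F]$. At a product of an even and an odd gate, use $\beta E=[\tfrac\beta2H,E]$ or $\beta F=[-\tfrac\beta2H,F]$. These choices preserve the condition on $B$. ∎

### 3.2 The triangularizing identity

Define
$$
\Psi(M)=M^{\langle2/3\rangle}\,\big(M^{\langle1/3\rangle}\big)^{-1}\,M^{\langle2/3\rangle}.
$$
The shape of this product was suggested by the error-suppressing recursion in Grover's fixed-point quantum search [Gr].

**Lemma 7.** If $M=\begin{pmatrix}a&b\\c&e\end{pmatrix}$ has determinant $1$ over a commutative $\mathbb C$-algebra, then
$$
\Psi(M)=\begin{pmatrix}a\,(1-\tfrac12bc)&b\,(1-\tfrac13bc)\\[2pt]-\tfrac34\,bc^2&e\,(1-\tfrac12bc)\end{pmatrix}.
$$
In particular, $\Psi(M)\equiv M$ modulo the ideal $(c)$.

*Proof.* Put $P=M^{\langle2/3\rangle}$ and $Q=M^{\langle1/3\rangle}$. The matrix $PQ^{-1}$ has determinant $1$ and trace
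$$
\tau=2ae-2bc-\tfrac12bc=2-\tfrac12bc.
$$
By Cayley–Hamilton, $\Psi(M)=(PQ^{-1})^2Q=\tau P-Q$. Reading off the four entries gives the formula. ∎

### 3.3 Removing the approximation

**Proposition 8.** Let $g$ have a binary IHL formula of depth at most $D$, and let $d\ge1$. There is a word of length at most $24\,d^3\,8^D$ whose value is congruent to
$$
I+gE\pmod{\mathfrak m^{d+1}}.
$$
For an odd-factor formula with odd root, the word can be chosen elementary.

*Proof.* Put $K=2^D$. Let $M_0$ be the value given by Lemma 6 for $B=E$.

**Step 1: make the matrix triangular.** Define $M_{j+1}=\Psi(M_j)$. Then $M_j$ is the value of an $\varepsilon$-word of height at most $K$ and length at most $3^{j+1}4^D$. Denote its entries by $a_j,b_j,c_j,e_j$. We claim that
$$
M_j\equiv I+\varepsilon^KgE\pmod{\varepsilon^{K+1}},
\qquad c_j\in\mathfrak m^{2^{j+1}-1}. \tag{2}
$$

Both statements hold for $j=0$. If they hold for $j$, then $\varepsilon^{K+1}$ divides $c_j$, so Lemma 7 gives $M_{j+1}\equiv M_j\pmod{\varepsilon^{K+1}}$. Since $b_j\in\mathfrak m$, the lemma also gives
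$$
c_{j+1}=-\tfrac34b_jc_j^2\in\mathfrak m^{1+2(2^{j+1}-1)}=\mathfrak m^{2^{j+2}-1}.
$$
This proves (2).

Now fix $j=\lfloor\log_2(d+1)\rfloor$. Then $c_j\in\mathfrak m^{d+1}$ and $3^j\le(d+1)^2$.

**Step 2: make the matrix unitriangular.** Put $V(\varepsilon)=M_j^{\langle2\rangle}M_j^{-1}$. Modulo $\mathfrak m^{d+1}$ we have $c_j\equiv0$ and $a_je_j\equiv1$. Hence
$$
V(\varepsilon)\equiv
\begin{pmatrix}a_j&2b_j\\0&e_j\end{pmatrix}
\begin{pmatrix}e_j&-b_j\\0&a_j\end{pmatrix}
\equiv I+h(\varepsilon)E\pmod{\mathfrak m^{d+1}}, \tag{3}
$$
where $h$ is the part of $a_jb_j$ of $x$-degree at most $d$.

By (2), $a_jb_j\equiv\varepsilon^Kg\pmod{\varepsilon^{K+1}}$. By the height bound, $\deg_\varepsilon h\le dK$. Thus
$$
h(\varepsilon)=\sum_{i=K}^{dK}\varepsilon^ih_i,\qquad h_K\equiv g\pmod{\mathfrak m^{d+1}}.
$$

**Step 3: interpolate.** Congruence (3) involves no truncation in $\varepsilon$, so we may substitute any complex number for $\varepsilon$. Doing so turns an $\varepsilon$-word into an ordinary word.

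Put $q=dK$. Taking the product over all $q$-th roots of unity, in any order, gives
$$
\prod_{\zeta^q=1}V(\zeta)^{\langle\zeta^{-K}/q\rangle}
\equiv I+\Big(\frac1q\sum_{\zeta^q=1}\zeta^{-K}h(\zeta)\Big)E
=I+h_KE\pmod{\mathfrak m^{d+1}}.
$$
The last equality holds because $0\le i-K<q$ for every exponent $i$ occurring in $h$.

The total length is at most
$$
dK\cdot2\cdot(d+1)^2\cdot3\cdot4^D\le24\,d^3\,8^D.
$$
All three steps preserve elementary words. ∎

### 3.4 Three fixed directions

The next lemma is an instance of the standard bounded-generation argument for algebraic groups.

**Lemma 9.** Modulo $\mathfrak m^{d+1}$, every letter $I+\ell N$ is congruent to a product $\prod_{i=1}^{18d}(I+\gamma_i\ell N_i)$ with $\gamma_i\in\mathbb C$.

*Proof.* Let $G$ be the group of matrices in $\mathrm{SL}_2(\mathbb C[t]/(t^{d+1}))$ that are congruent to $I$ modulo $t$. Three entries can be chosen freely subject to this congruence, and they determine the fourth. So $G$ is an irreducible algebraic group of dimension $3d$.

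The subgroups $Y_a=\{I+\gamma tN_a:\gamma\in\mathbb C\}$ generate $G$. Indeed, for every $1\le j\le d$ and $B\in\mathfrak{sl}_2$, the group they generate contains an element congruent to $I+t^jB$ modulo $t^{j+1}$. For $j=1$ this holds because the $N_a$ span $\mathfrak{sl}_2$. For larger $j$ it follows inductively from Lemma 5. An element of $G$ congruent to $I$ modulo $t^j$ has a traceless coefficient of $t^j$. We can therefore reduce any element of $G$ to $I$, one degree at a time.

Let $Y=Y_1Y_2Y_0$, and let $Z_j$ be the Zariski closure of the product set $Y^j$, with $Z_0=\{I\}$. The $Z_j$ form an increasing chain of irreducible varieties. If $Z_j=Z_{j+1}$, then $Z_jY\subseteq Z_j$, and hence $Z_j=G$. So the dimensions increase strictly until $G$ is reached, and $Z_{3d}=G$.

By Chevalley's theorem, $Y^{3d}$ is constructible, so it contains a dense open subset $O$ of $G$. For any $u\in G$, the open sets $uO^{-1}$ and $O$ intersect. Thus $G=O\cdot O=Y^{6d}$.

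Apply this to $I+tN\in G$ and substitute $t=\ell$. ∎

**Proof of Theorem 1.** We may assume $f\ne0$, so $d\le s$. By (F2) and Proposition 8, a word of length $\operatorname{poly}(s)$ has value $I+fE$ modulo $\mathfrak m^{d+1}$.

Write $B=\sum_a\beta_aN_a$. Every nonzero $\beta_aN_a$ is conjugate to $E$, so conjugation gives words for the matrices $I+f\beta_aN_a$. Their product is congruent to $I+fB$, because $f^2\in\mathfrak m^{d+1}$.

Finally, apply Lemma 9 to each letter. The resulting blocks have length divisible by 3, so their concatenation has the required cyclic pattern. ∎

## 4. Completeness

The length $r$ can always be increased by appending zero linear forms. Also, a family in VF has polynomially bounded degree and, by (F1), components of polynomial formula size. To prove VF-hardness it therefore suffices to treat a single form $f$ of degree $d\ge1$ and formula size $s$, with $r\le\operatorname{poly}(s)$.

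**Proof of Theorem 2(a).** The membership condition follows from (F3) and (F1).

Since $L$ is not a multiple of the trace, it is nonzero on $\mathfrak{sl}_k$. This space is spanned by traceless matrices supported on principal 2×2 submatrices. Choose such a matrix $B$ with $L(B)=1$.

Apply Theorem 1 in these two coordinates, and extend each $\ell_iN_i$ by zeros to a $k\times k$ matrix $A_i$. Then $[\prod_i(I+A_i)]_d=fB$. Applying $L$ gives $f\le e^{k,L}_{r,d}$. ∎

**Proof of Theorem 3.** Let $v_0=(1,0)^{\mathsf T}$, $v_1=(0,1)^{\mathsf T}$ and $v_2=(-1,-1)^{\mathsf T}$. Direct calculation gives
$$
\det(v_a,v_b)=\chi(b-a),\qquad N_ay=\det(v_a,y)\,v_a.
$$
The $(2,1)$ entry of a matrix $M$ is $\det(v_0,Mv_0)$. Therefore
$$
(N_{i_1}\cdots N_{i_d})_{21}=\chi(i_1)\chi(i_2-i_1)\cdots\chi(i_d-i_{d-1})\chi(-i_d).
$$
So $T_{r,d}$ is the $(2,1)$ entry of $[\prod_{i=1}^r(I+x_iN_i)]_d$. Theorem 1 with $B=F$ proves hardness, and (F3) and (F1) prove membership.

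Now let $P$ be $T$ or $\mathsf{nc}e_2$. We have shown that the formula size of a form $f$ and the least $r$ with $f\le P_{r,d}$ are bounded by polynomials in each other.

The same holds for the two border measures. In one direction, take limits of projections. In the other, suppose $f$ is a limit of polynomials of formula size at most $s$. Their degree-$d$ components converge to $f$ and have formula size $O(s^2)$. Hence these components are all projections of a single $P_{r,d}$ with $r\le\operatorname{poly}(s)$.

The four equivalences follow. The permanent is VNP-complete under affine projections [Va], and each of the four classes is defined by a bound on formula size or border formula size that such projections preserve. ∎

## 5. Exact hardness of the parity-alternating polynomial

Consider the alternating product $(I+x_1E)(I+x_2F)(I+x_3E)\cdots$ with $r$ factors. Then $C_{r,d}$ is the degree-$d$ part of its $(1,2)$ entry when $d$ is odd, and of its $(1,1)$ entry when $d$ is even. Any elementary word can be put in this alternating form by inserting identity letters, at most doubling its length.

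**Lemma 10.** If a form $f$ of degree $d\ge1$ has an odd-factor formula of depth $D$, then $f\le C_{r,d}$ for some $r=O(d^5\,16^D)$.

*Proof.* Assume $f\neq0$, so that the root has the parity of $d$. For odd $d$, apply Proposition 8.

Let $d$ be even. Descend from the root through sum gates until product gates are reached. These products are even, so both their children are odd. Hence $f=\sum_\alpha g_\alpha h_\alpha$, with at most $2^D$ terms and with all $g_\alpha,h_\alpha$ computed at odd gates. Taking degree-$d$ parts gives
$$
f=\sum_\alpha\sum_{i=1}^{d-1}[g_\alpha]_i\,[h_\alpha]_{d-i}. \tag{4}
$$

Work modulo $\mathfrak m^{d+1}$. Proposition 8 gives an elementary word with value $W(x)\equiv I+g_\alpha E$. Since $g_\alpha(0)=0$,
$$
\prod_{\zeta^d=1}W(\zeta x)^{\langle\zeta^{-i}/d\rangle}\equiv I+[g_\alpha]_iE.
$$
This word has length $O(d^4\,8^D)$. In the same way, exchanging $E$ and $F$, we obtain $I+[h_\alpha]_{d-i}F$.

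By Lemma 5 with $J=\mathfrak m$, the commutator of these two words is congruent to $I+[g_\alpha]_i[h_\alpha]_{d-i}H$. Multiplying over the at most $d\,2^D$ terms of (4) gives $I+fH$. Its $(1,1)$ entry has degree-$d$ part $f$. ∎

**Proof of Theorem 4(a).** Lemma 10 gives VOF-hardness. For the inclusion we need depth reduction for ternary formulas. This is due to [DGIJL], following [Br]; here is a short proof.

Take a ternary formula with $\lambda\ge2$ leaves. Choose a gate $u$ with more than $\lambda/2$ leaves below it, such that each of its children has at most $\lambda/2$. The output equals $Au+A_0$. Here $A_0$ is the output when $u$ is replaced by zero, and $A$ is the product of the side inputs of all product gates above $u$.

The polynomial $A_0$ is zero or has a ternary formula with at most $\lambda/2$ leaves. The number of side inputs in $A$ is even. If there are none, then $A=1$. Otherwise write $A=A_1A_2$, where $A_1$ is one side input and $A_2$ is the product of the remaining odd number. Both have ternary formulas with at most $\lambda/2$ leaves.

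So the output is $u+A_0$ or $A_1A_2u+A_0$. Recursing on $A_0,A_1,A_2$ and the children of $u$ gives depth at most $3\log_2\lambda$.

Replacing each ternary product by two binary products now gives an odd-factor formula of depth $O(\log\lambda)$. This handles the odd components of a family in V3F. For an even component $f$ of degree $d>0$, use $f=\sum_i(x_i/d)\,\partial_if$ with a balanced sum. ∎

**Proof of Theorem 4(b).** We use the standard description of VQP by branching programs (see [DGIJL, §2]). Each degree-$d$ component of a family in VQP is an entry of a product of $d$ matrices of linear forms, of quasipolynomially bounded dimension $w$.

For odd $d\ge3$, split the product into three consecutive segments of odd lengths, each at most $(d+4)/3$. An entry of the product is a sum of at most $w^2$ products of three entries of the segments. Recursion gives an odd-factor formula of depth $O(\log(2d)\log(2w))$. For even $d$, first split off one matrix.

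Lemma 10 now gives $r=(2w)^{O(\log 2d)}$, which is quasipolynomial. The statement about the permanent follows as in Theorem 3, since projections of $C_{r,d}$ have formula size $\operatorname{poly}(r)$. ∎

## 6. Lower bounds

We use the partial derivative method of Nisan and Wigderson [NW], in the relative-rank form of Limaye, Srinivasan and Tavenas [LST]. The rank loss of odd-degree factors goes back to [NW]. The use of unequal block sizes comes from [LST].

Fix $d$ disjoint blocks of variables, each designated a *row block* or a *column block*. For a set $S$ of blocks and a polynomial $p$, consider the monomials consisting of exactly one variable from each block of $S$ and no other variables. Arrange their coefficients in $p$ as a matrix $\mathcal M_S(p)$. Its rows are indexed by the choices in the row blocks, and its columns by the choices in the column blocks. If this matrix has size $R_S\times R'_S$, put
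$$
\rho_S(p)=\frac{\operatorname{rank}\mathcal M_S(p)}{\sqrt{R_SR'_S}}.
$$
We write $\rho$ when $S$ consists of all the blocks. The following properties hold.

- **(R1)** $\rho_S(p+q)\le\rho_S(p)+\rho_S(q)$, and scaling does not increase $\rho_S$.
- **(R2)** $\rho_S(p)\le\min\{R_S/R'_S,\ R'_S/R_S\}^{1/2}\le1$.
- **(R3)** $\rho_S(pq)\le\sum_{S'\subseteq S}\rho_{S'}(p)\,\rho_{S\setminus S'}(q)$.
- **(R4)** An upper bound on $\rho_S$ is preserved under limits.

For (R3), note that $\mathcal M_S(pq)$ is the sum of the corresponding Kronecker products, with rows and columns suitably ordered. Property (R4) holds because a rank bound is given by the vanishing of minors.

### 6.1 Proof of Theorem 2(b)

It suffices to treat $L=\operatorname{tr}$.

**The structure of a projection.** Let $A_1,\dots,A_r$ be $k\times k$ matrices of linear forms, and write $\prod_i(I+A_i)=I+Y$. In formal power series,
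$$
\operatorname{tr}\log(I+Y)=\log\det(I+Y)=\sum_i\operatorname{tr}\log(I+A_i).
$$
Comparing degree-$d$ parts gives
$$
\operatorname{tr}[Y]_d=\frac{(-1)^{d-1}}d\sum_{i=1}^r\operatorname{tr}(A_i^d)
+\sum_{j=2}^d\frac{(-1)^j}{j}\operatorname{tr}[Y^j]_d. \tag{5}
$$
The first sum is a linear combination of at most $rk^d$ products of $d$ linear forms.

Expand the second sum over compositions of $d$ and over matrix indices. It becomes a linear combination of at most $(2k)^d$ products of two forms of positive degree. This number does not depend on $r$.

**The hard polynomial.** For $m\ge1$ and $n\ge2$, put $d=2m+1$ and
$$
g_{m,n}=\sum_{a\in[n]^m}z_a\prod_{i=1}^m\Big(\sum_{b\in[n]^m}x_{i,a_i,b}\,y_{i,b}\Big).
$$
It has degree $d$ and a formula of size $O(mn^{2m})$.

Take the $m$ row blocks $\{x_{i,*,*}\}$, each of size $n^{m+1}$. Take the $m+1$ column blocks $\{y_{i,*}\}$ and $\{z_*\}$, each of size $n^m$. The full coefficient matrix of $g_{m,n}$ is a permutation matrix of order $n^{m(m+1)}$. Thus $\rho(g_{m,n})=1$.

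If $S$ has $\alpha$ row blocks and $\beta$ column blocks, then $R_S/R'_S=n^{\alpha(m+1)-\beta m}$. Since $m$ and $m+1$ are coprime, the exponent vanishes only when $S$ is empty or contains all the blocks. For every other $S$, (R2) gives $\rho_S\le n^{-1/2}$.

By (R3), a product of two forms of positive degree therefore has $\rho\le2^d/n$. A product of $d$ linear forms has a coefficient matrix of rank at most $d!$. Hence, by (5) and (R4), the relation $g_{m,n}\trianglelefteq e^{k,\operatorname{tr}}_{r,d}$ implies
$$
1\le\frac{r\,k^d\,d!}{n^{m(m+1)}}+\frac{(4k)^d}{n}. \tag{6}
$$

Choose an increasing sequence of integers $n_m\ge2\max\{(4k)^d,\ k^d\,d!\}$, where $d=2m+1$, and put $s_m=n_m^m$. Define a family whose member of index $s_m$ is $g_{m,n_m}$ and whose other members are zero.

The member of index $s_m$ has formula size, degree and number of variables all $O(s_m^3)$. So the family lies in VF. But (6) forces
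$$
r\ge \frac{s_m^{m+1}}{2k^d\,d!}\ge s_m^{\,m},
$$
which is not polynomially bounded in $s_m$. ∎

**Remark.** Section 6.2 of the arXiv version of [DGIJL] asserts border completeness for the 3×3 trace. Theorem 2(b) shows that this side assertion needs correction. The commutator used there has second-order term $\varepsilon^2gh(E_{11}-E_{22})$, and the $E_{22}$ term was omitted. Their two main theorems do not depend on the trace case.

### 6.2 Proof of Theorem 4(c)

Now let all $d$ blocks have the same size $n$. By (R2), $\rho_S(p)\le n^{-1/2}$ whenever $|S|$ is odd.

**Lemma 11.** If $p$ has a ternary formula with $\lambda$ leaves, $t\ge0$ is an integer, and $|S|\ge3^t$, then
$$
\rho_S(p)\le\lambda\,(3^d/n)^t.
$$

*Proof.* We use induction on the formula, for all $S$ and $t$ simultaneously. The case $t=0$ follows from (R2), so let $t\ge1$. At a leaf, $\rho_S=0$. At a sum gate, apply (R1).

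At a product gate $p=p_1p_2p_3$, (R3) gives
$$
\rho_S(p)\le\sum_{S=S_1\sqcup S_2\sqcup S_3}\rho_{S_1}(p_1)\,\rho_{S_2}(p_2)\,\rho_{S_3}(p_3).
$$
There are at most $3^d$ terms. Ternary formulas compute only monomials of odd degree, so a term vanishes unless all three $|S_i|$ are odd.

In a nonzero term, some $S_i$ has size at least $3^{t-1}$. By induction, its factor is at most $\lambda(3^d/n)^{t-1}$. The other two factors are each at most $n^{-1/2}$. Summing over the terms proves the bound. ∎

For $n\ge9$, let $t$ be the largest integer such that $d=3^t$ satisfies $3^d\le\sqrt n$. Then $d=O(\log n)$ and $t=\Theta(\log\log n)$. Put $m=(d-1)/2$ and
$$
f_n=z_1\prod_{i=1}^{m}\Big(\sum_{j=1}^nx_{i,j}\,y_{i,j}\Big).
$$
Set $f_n=0$ for $n<9$.

Compute each quadratic factor by a balanced sum, and multiply these factors onto $z_1$ one at a time. This is an odd-factor formula of depth $O(\log n)$. Hence $(f_n)\in\mathsf{VOF}$.

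Take the row blocks $\{x_{i,*}\}$ and $\{z_1,\dots,z_n\}$, and the column blocks $\{y_{i,*}\}$. The full coefficient matrix of $f_n$ has rank $n^m$, so $\rho(f_n)=n^{-1/2}$.

Suppose $f_n$ is a limit of polynomials whose degree-$d$ components have ternary formulas with at most $\lambda$ leaves. Lemma 11 and (R4) give $n^{-1/2}\le\lambda\,n^{-t/2}$. Therefore
$$
\lambda\ge n^{(t-1)/2}=n^{\Omega(\log\log n)}.
$$
Since $d$ is odd, this shows that $(f_n)\notin\overline{\mathsf{V3F}}$. The remaining assertions follow from $\mathsf{VOF}\subseteq\mathsf{VF}\subseteq\mathsf{VNP}$. ∎

## 7. What remains open

We do not decide whether $C$ itself is VF-hard under polynomial-size projections. Theorem 4(c) shows that this cannot be proved by identifying V3F with VF, even up to closure. Theorem 3 supplies a replacement for $C$ that has the same number of variables and is exactly VF-complete.

The separation $\mathsf{VNP}\not\subseteq\overline{\mathsf{V3F}}$ is witnessed by a family in VF. We do not claim a lower bound for the permanent itself.
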